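# Mapping class groups fix a point in CAT(0) spaces of dimension less than 2g − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson proved that the mapping class group of a closed surface of genus $g$ fixes a point whenever it acts by semisimple isometries on a complete CAT(0) space of dimension less than $g$. We raise the bound to $2g-2$ and remove the semisimplicity hypothesis.

## 1. Introduction

Let $\Sigma_{g,b}$ be the compact orientable surface of genus $g$ with $b$ boundary components, and let $\Sigma_g=\Sigma_{g,0}$.

**Previous results.** Culler and Vogtmann [CV] proved that for $g\ge2$ every action of $\mathrm{Mod}(\Sigma_g)$ on an $\mathbb R$-tree has a fixed point. Bridson [B1] proved that $\mathrm{Mod}(\Sigma_g)$ fixes a point whenever it acts by semisimple isometries on a complete CAT(0) space of dimension less than $g$. He also showed that it suffices to exclude neutral parabolics, or to assume that the twist about a handle-separating curve has a fixed point. To my knowledge this is still the best known bound; it is the one recorded in [B3] and [FP]. In the other direction, $\mathrm{Mod}(\Sigma_g)$ acts without a fixed point on the Weil–Petersson completion of Teichmüller space, which has dimension $6g-6$.

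**Theorem.** *Let $\Sigma$ be a connected orientable surface of genus $g\ge2$ with finitely many (possibly no) punctures and boundary components. Every isometric action of $\mathrm{Mod}(\Sigma)$ on a complete CAT(0) space of dimension less than $2g-2$ has a global fixed point.*

For every $g\ge3$ this improves Bridson's theorem in two ways: the bound $g$ becomes $2g-2$, and nothing is assumed about the isometries. In particular, $\mathrm{Mod}(\Sigma_g)$ has Farb's property $\mathrm{FA}_{2g-3}$, where $\mathrm{FA}_{g-1}$ was known. The least dimension of a fixed-point-free action of $\mathrm{Mod}(\Sigma_g)$ therefore lies between $2g-2$ and $6g-6$. I do not claim that $2g-2$ is sharp.

**Method.** Following Farb [F] and Bridson, we find homology in nerves of fixed-point sets, and we use the fact that commuting families give joins. There are three new ingredients.

1. After the action is normalised, a fixed point for a disc-pushing subgroup forces a fixed point for the whole subsurface group (Lemma 11).
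2. A cyclic configuration of twists and hyperelliptic involutions lets a subsurface $\Sigma_{h,2}$ account for $2h$ dimensions (Lemma 13). This removes the rounding loss that comes from packing equal subsurfaces.
3. If Dehn twists are parabolic, then removing one handle lowers the dimension by two (Proposition 7).

## 2. Preliminaries on CAT(0) spaces

A *space* is a nonempty complete CAT(0) space, and all actions are isometric. We write $\angle$ for the angular metric on $\partial X$. By $\dim X$ we mean Kleiner's geometric dimension, which is the supremum of the covering dimensions of compact subsets. It is at most the covering dimension of $X$, so the Theorem holds for either notion.

Besides basic material from [BH], we use the following results.

**(F1)** [Kl, Theorem A] If $\dim X=D<\infty$, then $H_j(U,V)=0$ for all $j>D$ and all open sets $V\subset U\subset X$. Moreover, $X$ contains a bi-Lipschitz copy of a nonempty open subset of $\mathbb R^D$. Hence $\dim(X_1\times X_2)\ge\dim X_1+\dim X_2$.

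**(F2)** [L, Lemma 11.1] An ultralimit of pointed spaces of dimension at most $D$ is a space of dimension at most $D$.

**(F3)** [CL, Theorem 1.1 and §2], [BL, Proposition 1.4] Let $(C_i)$ be a chain of nonempty closed convex subsets of a finite-dimensional space, with empty intersection. Then $A=\bigcap\partial C_i$ is nonempty. It contains a point that is within $\pi/2$ of every point of $A$ and is fixed by every isometry preserving $A$.

**(F4)** [BH, II.6.8] The union of the axes of a hyperbolic isometry $T$ splits as $E\times\mathbb R$. Isometries commuting with $T$ preserve this splitting and act on $\mathbb R$ by translations.

A group acting on $X$ is *elliptic* if it fixes a point, or equivalently if it has bounded orbits. For a finite set $\Phi$ of isometries put
$$\delta_\Phi(x)=\max_{s\in\Phi}d(x,sx).$$
This function is continuous and convex. The group $\langle\Phi\rangle$ is *almost elliptic* if $\inf\delta_\Phi=0$. If $\Phi'\subset\langle\Phi\rangle$ is finite, then $\delta_{\Phi'}$ is at most a constant multiple of $\delta_\Phi$. So almost ellipticity does not depend on the generators, and it passes to finitely generated subgroups.

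We write $|T|=\inf_x d(x,Tx)$. An isometry $T$ is a *neutral parabolic* if $|T|=0$ and $T$ fixes no point.

**Lemma 1** (cf. [F], [B3]). *If $\dim X\le D$, then the nerve $K$ of a finite family of nonempty closed convex subsets of $X$ has $\tilde H_j(K;\mathbb Q)=0$ for all $j\ge D$. In particular, if every subfamily with at most $D+1$ members has a common point, then so does the whole family.*

*Proof.* Intersecting with a large ball makes the sets bounded without changing $K$. A decreasing sequence of nonempty bounded closed convex sets has nonempty intersection. So for small $\varepsilon$ the open $\varepsilon$-neighbourhoods of the sets also have nerve $K$. These neighbourhoods are convex, so their union $U$ is homotopy equivalent to $K$. Since $X$ is contractible, (F1) gives $\tilde H_j(U)=H_{j+1}(X,U)=0$ for $j\ge D$.

For the last statement, a minimal subfamily with empty intersection and $N$ members has nerve $S^{N-2}$. ∎

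Applying this to the three sides of a geodesic triangle shows that a space of dimension at most $1$ is an $\mathbb R$-tree. Every isometry of an $\mathbb R$-tree is elliptic or hyperbolic.

**Lemma 2.** *Let $A,B,A_1,\dots,A_N$ be groups of isometries of $X$, finitely generated whenever almost ellipticity is in question.*

*(a) If $A$ normalises $B$ and both are elliptic, then $AB$ is elliptic.*

*(b) If $A$ and $B$ commute and both are almost elliptic, then $AB$ is almost elliptic.*

*(c) Suppose $\dim X\le D$. If every collection of at most $D+1$ of the $A_i$ generates an elliptic group, then $\langle A_1,\dots,A_N\rangle$ is elliptic. The same holds with "almost elliptic" throughout.*

*Proof.* (a) The $AB$-orbit of a point fixed by $B$ is an $A$-orbit, so it is bounded.

(b) Let $\Phi$ and $\Psi$ generate $A$ and $B$. The set $\{\delta_\Phi\le\varepsilon\}$ is nonempty, closed, convex and $B$-invariant. Projection onto it therefore does not increase $\delta_\Psi$.

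(c) Apply Lemma 1 to the sets $\mathrm{Fix}(A_i)$, or to the sets $\{\delta_{\Phi_i}\le\varepsilon\}$, where $\Phi_i$ generates $A_i$. ∎

## 3. Lowering the dimension

Throughout this section, **$H$ is a finitely generated group with finite abelianisation, acting on a space $X$ with $\dim X\le D<\infty$.** We write $\delta=\delta_\Phi$ for a finite generating set $\Phi$ of $H$. Every action of $H$ on $\mathbb R$ by translations is trivial.

If $\delta(x_n)$ is bounded, then $H$ acts on the ultralimit of the pointed spaces $(X,x_n)$. Displacements in the ultralimit are limits of displacements in $X$.

**Lemma 3.**

*(a) If some sublevel set of $\delta$ is unbounded, then $H$ acts on a space $X_1$ with $\dim X_1\le D-1$, in such a way that every finitely generated subgroup that is almost elliptic on $X_1$ is almost elliptic on $X$.*

*(b) If $H$ fixes a point $\xi\in\partial X$, then there is such an $X_1$ with exactly the same almost elliptic subgroups as $X$.*

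*(c) If $H$ fixes $\xi,\eta\in\partial X$ with $0<\angle(\xi,\eta)<\pi$, then the conclusion of (a) holds with $D-2$ in place of $D-1$.*

*Proof.* (a) The sublevel set contains geodesics $\rho_n:[-n,n]\to X$. Let $X'$ be the ultralimit of $(X,\rho_n(0))$. The $\rho_n$ converge to a line $\ell\subset X'$ on which $\delta$ is bounded.

The union of the lines parallel to $\ell$ is a closed convex subset $X_1\times\mathbb R$ [BH, II.2.14]. The group $H$ preserves this product. It acts on $\mathbb R$ by translations, hence trivially. By (F1) and (F2), $\dim X_1\le D-1$. For every finite $\Psi\subset H$ we have $\inf_{X_1}\delta_\Psi\ge\inf_X\delta_\Psi$.

(b) Take a ray $\rho$ to $\xi$ and put $\rho_n(s)=\rho(n+s)$ in (a). For $x\in X$, let $\rho_x$ be the ray from $x$ to $\xi$. Along $\rho_x$ the function $\delta_\Psi$ is bounded and convex, so it is at most $\delta_\Psi(x)$. The line $s\mapsto(\rho_x(n+s))_n$ is parallel to $\ell$. Hence $\inf_{X_1}\delta_\Psi\le\delta_\Psi(x)$.

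(c) Continue with the construction in (b), and put $\theta=\angle(\xi,\eta)$. Let $\sigma_s$ be the ray from $\ell(s)$ that is the limit of the rays from $\rho(n+s)$ to $\eta$. The rays $\sigma_s$ are mutually asymptotic, and $\delta$ is bounded on each of them.

We have $\angle_{\rho(t)}(\xi,\eta)\to\theta$ as $t\to\infty$ [BH, II.9.8]. By the CAT(0) law of cosines, the angle between two limit geodesics is at least the limit of the angles. So $\sigma_s$ makes an angle at least $\theta$ with the forward direction of $\ell$, and at least $\pi-\theta$ with the backward direction.

In a triangle with one ideal vertex, the two other angles sum to at most $\pi$, and equality forces the triangle to bound a flat half-strip [BH, II.9.3]. Hence the two angles above equal $\theta$ and $\pi-\theta$, and $d(\sigma_s(t),\sigma_{s'}(t))=|s-s'|$. Thus $s\mapsto\sigma_s(t)$ is a line parallel to $\ell$ for each $t$.

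It follows that $\sigma_0$ lies in $X_1\times\mathbb R$ and projects to a geodesic of speed $\sin\theta>0$ in $X_1$. So $\delta$ has an unbounded sublevel set on $X_1$, and we apply (a) to $X_1$. ∎

Call an action *reduced* if $\inf\delta>0$ and all sublevel sets of $\delta$ are bounded. The second condition is a form of Monod's non-evanescence [M].

**Lemma 4.** *If $H$ fixes no point of $X$, then $H$ has a reduced action on a space of dimension at most $D$.*

*Proof.* We start with a standard rescaling argument (cf. [Sh]). For each $n$ there is a point $x_n$ such that $\delta\ge\delta(x_n)/2$ on the ball of radius $n\delta(x_n)$ about $x_n$. Otherwise there would be a sequence $(y_j)$ with $\delta(y_{j+1})<\delta(y_j)/2$ and $d(y_j,y_{j+1})\le n\delta(y_j)$, and it would converge to a fixed point.

The group $H$ acts on the ultralimit of $(X,d/\delta(x_n),x_n)$, where $\delta\ge1/2$ everywhere. So there is an action with $\inf\delta>0$ in dimension at most $D$. Choose one of least dimension. It is reduced by Lemma 3(a). ∎

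The next lemma is known (see [B2] and [B1, Remark 2.2]). We include a short proof.

**Lemma 5.** *If $T$ is central in $H$, then $|T|=0$.*

*Proof.* Fix $x\in X$, and let $x_n$ be its projection to the $H$-invariant convex set $\{y:d(y,Ty)\le|T|+1/n\}$. Then $\delta(x_n)\le\delta(x)$, so $H$ acts on the ultralimit of $(X,x_n)$. There $T$ has the same translation length and attains it. If $|T|>0$, then (F4) gives a nonzero homomorphism $H\to\mathbb R$, which is impossible. ∎

**Lemma 6** (cf. [CL]). *One can assign to each neutral parabolic $T$ of $X$ a point $\xi_T\in\partial X$ so that*

- *$\xi_{fTf^{-1}}=f\xi_T$ for every isometry $f$, and*
- *$\angle(\xi_T,\eta)\le\pi/2$ for every $\eta\in\partial X$ fixed by $T$.*

*Proof.* Apply (F3) to the sets $C_\varepsilon=\{x:d(x,Tx)\le\varepsilon\}$, $\varepsilon>0$. The resulting point $\xi_T$ is fixed by the centraliser of $T$. We can therefore choose it for one element of each conjugacy class and extend equivariantly.

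It remains to show that a $T$-fixed point $\eta$ lies in every $\partial C_\varepsilon$. Let $\rho$ be a ray to $\eta$. Since $|T|=0$, there is an $N\geq 1$ with $d(\rho(0),T^N\rho(0))\le N\varepsilon$. Since $T$ fixes $\eta$, the same inequality holds at every $\rho(t)$.

Let $z(t)$ be the barycentre of $\rho(t),T\rho(t),\dots,T^{N-1}\rho(t)$. Moving one of $N$ points a distance $r$ moves their barycentre by at most $r/N$ [St, Theorem 6.3]. Hence $d(z(t),Tz(t))\le\varepsilon$. Also $d(z(t),\rho(t))\le N\,d(\rho(0),T\rho(0))$. So $\rho$ stays within bounded distance of $C_\varepsilon$, and $\eta\in\partial C_\varepsilon$. ∎

**Proposition 7.** *Suppose that every action of $H$ on a space of dimension at most $D-2$ has a fixed point. Suppose also that $H$ commutes with neutral parabolics $T,T'$ of $X$ with $\xi_T\ne\xi_{T'}$. Then $H$ is almost elliptic on $X$.*

*Proof.* Call a nonempty closed convex $H$-invariant subset *minimal* if it contains no smaller such subset. A continuous convex $H$-invariant function is constant on a minimal subset.

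*Case 1: there is a minimal subset $E$.* We use the splitting argument of [M].

Any isometry of $E$ commuting with $H$ has constant displacement. If this constant were positive, (F4) would give $E=E_0\times\mathbb R$ with $H$ preserving $E_0\times\{0\}$, contradicting minimality. So the isometry is trivial.

Let $E',E''$ be minimal subsets. The distance to either is constant on the other. By the Sandwich Lemma [BH, II.2.12], their convex hull is a product $E'\times[0,r]$. Its slices are minimal, and the projection $E'\to E''$ is an $H$-equivariant isometry. By the previous paragraph it is the only $H$-equivariant isometry $E'\to E''$.

These projections are therefore compatible with composition. It follows that the closure of the union of all minimal subsets is convex and splits as $E\times C$, where $C$ is a space.

The isometry $T$ permutes the minimal subsets by $H$-equivariant isometries, so it acts on $E\times C$ as $\mathrm{id}\times t$. Restriction to a closed convex invariant subset preserves translation length, so $t$ is a neutral parabolic. Hence $C$ is not an $\mathbb R$-tree, and $\dim C\ge2$. By (F1), $\dim E\le D-2$. So $H$ fixes a point.

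*Case 2: there is no minimal subset.* Let $E$ be the closed convex hull of an $H$-orbit. If $E'$ is any nonempty closed convex $H$-invariant set, then $E$ lies in a bounded neighbourhood of $E'$, so $\partial E\subset\partial E'$. Taking $E'=T^{\pm1}E$ shows that $T$ preserves $\partial E$, and the same holds for $T'$.

By Zorn's lemma, $E$ contains a chain of nonempty closed convex $H$-invariant sets with empty intersection. All of them have boundary $\partial E$. By (F3) there is a point $\eta\in\partial E$ fixed by $H$, $T$ and $T'$.

By Lemma 6, the points $\xi_T$ and $\xi_{T'}$ are fixed by $H$ and lie within $\pi/2$ of $\eta$. At least one of them differs from $\eta$. Now apply Lemma 3(c) and the hypothesis on $H$. ∎

## 4. Surfaces

Fix $g\ge2$, and put $\Sigma=\Sigma_{g,1}$ and $G=\mathrm{Mod}(\Sigma)$. We write $T_c$ for the Dehn twist about $c$. A *chain* is a sequence of simple closed curves in which consecutive curves cross once and all other pairs are disjoint. The group $\mathrm{Mod}(\Sigma_{h,b})$ has finite abelianisation when $h\ge2$ [Ko].

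### Generators

See [FM, §4.4] for the following facts. The group $G$ is generated by the twists about the Lickorish curves $\alpha_i,\beta_i$ $(1\le i\le g)$ and $\gamma_i$ $(1\le i<g)$. The curve $\beta_i$ meets each of $\alpha_i,\gamma_{i-1},\gamma_i$ once, and there are no other intersections. The curves $\alpha_i,\gamma_i,\alpha_{i+1}$ bound a pair of pants.

The twists about the *Humphries curves* already generate $G$. These curves are $\alpha_2$ together with the chain
$$\alpha_1,\beta_1,\gamma_1,\beta_2,\gamma_2,\dots,\gamma_{g-1},\beta_g.$$
To generate $\mathrm{Mod}(\Sigma_{g,b})$ for $b\ge2$, one adds $b-1$ disjoint curves $\lambda_1,\dots,\lambda_{b-1}$ running between the boundary components. Each of them meets $\beta_g$ once and misses the other Humphries curves.

For $1\le k<g$, the Lickorish curves $\alpha_i,\beta_i$ $(i\le k)$ and $\gamma_i$ $(i<k)$ lie in a subsurface $F_k\cong\Sigma_{k,1}$. It misses all the other Lickorish curves except $\gamma_k$. A regular neighbourhood $F_k^+$ of $F_k\cup\gamma_k$ is a copy of $\Sigma_{k,2}$ with one boundary curve isotopic to $\alpha_{k+1}$. For $k\ge2$, the curve $\gamma_k$ serves as $\lambda_1$ for $F_k^+$.

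### Standard subsurfaces

A compact connected subsurface of the interior of $\Sigma$ is *standard* if its complement is connected. By the classification of surfaces, any two orientation-preserving standard embeddings of a surface $R$ differ by a homeomorphism of $\Sigma$ fixing $\partial\Sigma$. So, given an action of $G$, it makes sense to call a subgroup of $\mathrm{Mod}(R)$ elliptic or almost elliptic without specifying the standard embedding.

We use two simple observations.

- If $R'$ is standard, $R\subset R'$ is a compact connected subsurface, and every component of $R'\setminus R$ meets $\partial R'$, then $R$ is standard.
- If a standard subsurface has at least two boundary curves, then each of them is nonseparating in $\Sigma$.

Let $Y_m$ be a regular neighbourhood of a chain of $m$ curves, with $Y_0$ a disc. Let $Z_m$ be $Y_m$ with an open disc removed. Thus
$$Y_{2h}=\Sigma_{h,1},\qquad Z_{2h}\cong Y_{2h+1}=\Sigma_{h,2},\qquad Z_{2h+1}=\Sigma_{h,3}.$$
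Put
$$M_m=\mathrm{Mod}(Z_m),\qquad P_m=\ker\big(\mathrm{Mod}(Z_m)\to\mathrm{Mod}(Y_m)\big).$$

Passing to a subchain gives an inclusion $Z_m\subset Z_{m+1}$, which takes $P_m$ into $P_{m+1}$. Placing the removed disc in a collar gives an inclusion $Y_m\subset Z_m$, for which
$$M_m=P_m\cdot\mathrm{Mod}(Y_m).\tag{1}$$
Both inclusions preserve standardness. Since $F_{g-1}^+$ is a standard copy of $Z_{2g-2}$, the surfaces $Y_m$ and $Z_m$ have standard embeddings for all $m\le2g-2$.

**Lemma 8.** *Let $G$ act on a space of dimension at most $2g-3$. If $M_{2g-2}$ is elliptic, so is $G$. If $M_{2g-2}$ is almost elliptic, so is $G$.*

*Proof.* Put $W_{2i-1}=\langle T_{\alpha_i},T_{\beta_i}\rangle$ and $W_{2i}=\langle T_{\gamma_i}\rangle$. The groups $W_1,\dots,W_{2g-1}$ generate $G$, and non-consecutive ones commute.

The groups $W_1,\dots,W_{2g-2}$ are supported in $F_{g-1}^+$. Reversing the order of the handles shows that $W_2,\dots,W_{2g-1}$ are also supported in a standard copy of $Z_{2g-2}$. So if we omit any one $W_i$, the others generate a product of two commuting groups, each conjugate into $M_{2g-2}$. Apply Lemma 2. ∎

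### Point pushing

Collapsing boundary components to marked points gives a surjection of pure mapping class groups. Its kernel is generated by the corresponding boundary twists. By the Birman exact sequence, $P_m$ is the full preimage of the point-pushing subgroup $\mathrm{Push}_x(\pi_1(Y_m,x))$.

For a simple loop $c$ through $x$, with parallel copies $c^\pm$ on its two sides, we have $\mathrm{Push}_x(c)^{\pm1}=T_{c^+}T_{c^-}^{-1}$. See [FM, §§3.6, 4.2].

**Lemma 9.** *Let $k_1,\dots,k_m$ be a chain in a surface with marked points, with regular neighbourhood $N$. Suppose that $N$ contains exactly one marked point $x$, which lies on $k_j$ and on no other $k_i$. Then the group generated by $\mathrm{Push}_x(k_j)$ and the twists $T_{k_i}$, $i\ne j$, contains $\mathrm{Push}_x(\pi_1(N,x))$.*

*Proof.* The loops whose pushes lie in this group form a subgroup $\Pi\le\pi_1(N,x)$. It is invariant under each $T_{k_i}$ with $i\neq j$, because $f\,\mathrm{Push}_x(c)f^{-1}=\mathrm{Push}_x(fc)$.

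Let $\Gamma$ be the union of a subchain containing $k_j$, and suppose $\pi_1(\Gamma,x)\subset\Pi$. This holds for $\Gamma=k_j$. A curve $k$ adjacent to the subchain crosses $\Gamma$ at a single point $z$. Choose a based loop $\mu\nu$ in $\Gamma$ crossing $k$ exactly once, where $\mu$ runs from $x$ to $z$. Then $\Pi$ contains
$$T_k(\mu\nu)\,(\mu\nu)^{-1}=\mu k^{\pm1}\mu^{-1}.$$
Hence $\pi_1(\Gamma\cup k,x)\subset\Pi$, and the lemma follows by induction. ∎

## 5. Actions with elliptic twists

**Proposition 10.** *Suppose that $G$ has a reduced action on a space $X$ in which nonseparating Dehn twists are elliptic. Then $\dim X\ge2g-2$.*

Fix such an action for the rest of this section.

**Lemma 11.** *Let $1\le k\le g-1$. If $P_{2k}$ is elliptic, then $M_{2k}$ is elliptic.*

*Proof.* Identify $Z_{2k}$ with $F_k^+$, so that the boundary of the removed disc is isotopic to $\alpha_{k+1}$. Let $H=\mathrm{Mod}(F_k)$. By (1) and Lemma 2(a), it suffices to show that $H$ is elliptic.

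Fix $x\in X$ and put
$$Q=\{s\in G:\ y\mapsto d(y,sy)\text{ is bounded on }Hx\}.$$
This is a subgroup of $G$ normalised by $H$, and it contains the centraliser of $H$. It also contains $P_{2k}$. Indeed, $\mathrm{Fix}(P_{2k})$ is nonempty and $H$-invariant, so $Hx$ lies at constant distance from it.

Capping $\alpha_{k+1}$ with a disc makes $\gamma_k$ isotopic to $\alpha_k$, so $u=T_{\gamma_k}T_{\alpha_k}^{-1}$ lies in $P_{2k}$. The twist $v=T_{\beta_{k+1}}$ centralises $H$. Thus $u,v\in Q$.

The twists $T_{\gamma_k}$ and $v$ satisfy the braid relation, and $T_{\alpha_k}$ commutes with both. Therefore
$$(uvu)^{-1}(vuv)=T_{\alpha_k}.$$
So $Q$ contains $T_{\alpha_k}$ and $T_{\gamma_k}$. Every other Lickorish twist either centralises $H$ or is conjugate to $T_{\alpha_k}$ by an element of $H$. Hence $Q=G$.

It follows that $Hx$ lies in a sublevel set of the displacement function of $G$. This set is bounded, because the action is reduced. ∎

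Say that a standard subsurface $R$ *carries $w$ dimensions* if there is a finite family of elliptic subgroups of $\mathrm{Mod}(R)$ whose fixed sets have a nerve $K$ with $\tilde H_{w-1}(K;\mathbb Q)\ne0$. By Lemma 1, this implies $\dim X\ge w$.

**Additivity.** Suppose $R$ contains standard subsurfaces with disjoint interiors that carry $w_1$ and $w_2$ dimensions. Then $R$ carries $w_1+w_2$ dimensions. Indeed, the two families commute, so by Lemma 2(a) the nerve of their union is the join $K_1*K_2$ of their nerves, as in [B1]. With rational coefficients, $\tilde H_{w_1+w_2-1}(K_1*K_2)$ contains $\tilde H_{w_1-1}(K_1)\otimes\tilde H_{w_2-1}(K_2)$.

In the next two proofs we collapse boundary components of $Z_m$ to marked points. The kernel of the resulting quotient of $M_m$ is generated by commuting nonseparating twists, so it is elliptic. The quotient acts on the fixed set of this kernel. A subgroup of the quotient is elliptic for that action exactly when its preimage is elliptic on $X$. By Lemma 2(a), elliptic subgroups of $M_m$ have elliptic images. We may therefore construct our families in the quotient.

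**Lemma 12.** *Let $m$ be odd, with $3\le m\le2g-3$. If $M_{m-1}$ is elliptic and $P_m$ is not, then $Z_m$ carries $m$ dimensions.*

*Proof.* Collapse the boundary of the removed disc to a marked point $x\in Y_m$. Let $k_1,\dots,k_m$ be the defining chain of $Y_m$, with $x$ on $k_1$ only. Consider the $m+1$ twists about
$$k_1^+,\ k_1^-,\ k_2,\dots,k_m.$$
By Lemma 9 they generate a group containing the image of $P_m$. So they have no common fixed point.

If we omit $k_1^+$ or $k_1^-$, the other curves lie in a standard copy of $Y_m\cong Z_{m-1}$. If we omit $k_j$ with $j\ge2$, the other twists generate two commuting groups, supported in standard copies of $Z_{j-1}$ and $Y_{m-j}$. In both cases the remaining twists have a common fixed point.

The nerve is therefore the boundary of an $m$-simplex. ∎

The next lemma is the main step. Its hypothesis requires ellipticity only for subsurfaces with half the Euler characteristic of $Z_{2h}$.

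**Lemma 13.** *Let $1\le h\le g-1$. If $M_h$ is elliptic and $P_{2h}$ is not, then $Z_{2h}$ carries $2h$ dimensions.*

*Proof.* Collapse both boundary components of $Z_{2h}$. We obtain a closed surface $S$ of genus $h$ with marked points $p$ and $q$. An orientation-preserving homeomorphism of $Z_{2h}$ exchanges its two boundary components. So the hypothesis implies that neither of the groups
$$\mathrm{Push}_p\big(\pi_1(S\setminus q,p)\big),\qquad \mathrm{Push}_q\big(\pi_1(S\setminus p,q)\big)\tag{2}$$
is elliptic.

**The configuration.** Put $n=2h+3$. Choose points $w_i$ $(i\in\mathbb Z/n)$ in cyclic order on a circle in $S^2$, and let $e_i$ be the arc from $w_i$ to $w_{i+1}$. Realise $S$ as a double cover $\pi:S\to S^2$ branched over $w_1,\dots,w_{2h+2}$, with deck involution $\iota$, so that
$$\pi(p)=w_{h+1},\qquad \pi(q)=w_0.$$
Thus $\iota$ fixes $p$ but not $q$.

Put $c_i=\pi^{-1}(e_i)$ for $1\le i\le2h+1$, and put $c_0=\pi^{-1}(e_{-1}\cup e_0)$. Among the curves $c_0,\dots,c_{2h+1}$, cyclically consecutive ones cross once and all other pairs are disjoint. Any $2h$ consecutive ones form a chain whose complement in $S$ is an open disc. The point $q$ lies on $c_0$, and $p$ is the intersection of $c_h$ and $c_{h+1}$.

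We define subgroups $V_i$ $(i\in\mathbb Z/n)$ of the pure mapping class group of $(S,p,q)$.

- For $1\le i\le2h+1$, let $c_i^\pm$ be the boundary curves of a thin $\iota$-invariant annulus about $c_i$. Put $V_i=\langle T_{c_i^+},T_{c_i^-}\rangle$.
- For $i\in\{-1,0\}$, the set $\pi^{-1}(e_i)$ is an arc from $q$ to $\iota q$. Let $\tau_i$ be a half-twist along this arc that commutes with $\iota$ and is supported in a thin $\iota$-invariant disc about it. Then $r_i=\iota\tau_i$ fixes both $p$ and $q$. Put $V_i=\langle r_i\rangle$.

We have $r_0r_{-1}=\tau_0\tau_{-1}$. If $q$ is forgotten, each $\tau_i$ is isotopic to the identity within its disc. These isotopies move $q$ to $\iota q$ along one arc and back along the other. Hence
$$r_0r_{-1}=\mathrm{Push}_q(c_0)^{\pm1}.\tag{3}$$

For $J\subset\mathbb Z/n$, write $V_J=\langle V_i:i\in J\rangle$.

**Step 1. If $J$ does not contain $h+1$ consecutive elements, then $V_J$ is elliptic.**

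First let $J$ be an interval with $j\le h$ elements. Choose a disc $\Delta$ about the path $\bigcup_{i\in J}e_i$ that contains no further points $w_i$, and such that $F=\pi^{-1}(\Delta)$ contains the annuli and discs used to define $V_J$.

The points $w_0$ and $w_{h+1}$ are $h+1$ edges apart in one direction and $h+2$ in the other. So $F$ contains at most one of $p$ and $q$. The disc $\Delta$ contains $j$ or $j+1$ branch points, so $F$ is homeomorphic to $Y_{j-1}$ or $Y_j$. Some branch point lies outside $\Delta$, so $S\setminus F$ is connected.

Thus $F$ corresponds to a standard copy of $Y_l$ or $Z_l$ with $l\le h$, and its mapping class group is elliptic. Each generator of $V_J$ acts on $S\setminus F$ as the identity or as $\iota$. So a subgroup of index at most $2$ in $V_J$ is supported in $F$. Hence $V_J$ has bounded orbits and is elliptic.

In general, split $J$ into maximal intervals. Those that miss $\{-1,0\}$ give pairwise commuting groups. At most one interval meets $\{-1,0\}$. Its group normalises each of the others, because $\iota$ preserves each pair $\{c_i^+,c_i^-\}$. Lemma 2(a) completes Step 1.

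**Step 2. If $J$ is the complement of a pair $\{i-1,i\}$, then $V_J$ is not elliptic.**

Suppose first that $2\le i\le2h+1$. Then $-1,0\in J$, so $V_J$ contains $\mathrm{Push}_q(c_0)$ by (3). The curves $c_j$ with $j\ne i-1,i$ form a chain of length $2h$ that includes $c_0$. Replace each of them other than $c_0$ by $c_j^+$. The new chain passes through $q$, and $p$ lies in its complementary disc. By Lemma 9, $V_J$ contains the second group in (2).

Now suppose that $i\in\{-1,0,1\}$. Then $J$ contains $\{1,\dots,2h\}$ or $\{2,\dots,2h+1\}$. The corresponding chain of length $2h$ includes $c_{h+1}$, and $V_{h+1}$ contains $\mathrm{Push}_p(c_{h+1})$. Replace each other curve $c_j$ of the chain by $c_j^+$. The new chain passes through $p$, and $q$ lies in its complementary disc. By Lemma 9, $V_J$ contains the first group in (2).

**Step 3. The homology of the nerve.**

The nerve of the sets $\mathrm{Fix}(V_i)$ is $K=\{J:V_J\text{ is elliptic}\}$. Its Alexander dual is
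$$K^\vee=\{A\subset\mathbb Z/n:\ (\mathbb Z/n)\setminus A\notin K\}.$$
Send the vertex $j$ to the point $(\cos(2\pi j/n),\sin(2\pi j/n))$, and extend linearly to a map $|K^\vee|\to\mathbb R^2$.

By Step 1, each simplex of $K^\vee$ misses $h+1$ consecutive vertices, so it is contained in a set of $h+2$ consecutive vertices. Their images span an angle $2\pi(h+1)/(2h+3)<\pi$, so they lie in an open half-plane. The map therefore misses the origin.

By Step 2, $K^\vee$ contains every edge $\{i-1,i\}$. These edges form a cycle whose image winds once around the origin. Hence $H^1(K^\vee;\mathbb Q)\ne0$.

Combinatorial Alexander duality [BT] states that $\tilde H_j(K;\mathbb Q)\cong\tilde H^{n-j-3}(K^\vee;\mathbb Q)$. Taking $j=n-4=2h-1$ gives $\tilde H_{2h-1}(K;\mathbb Q)\ne0$. ∎

The model for Step 3 is the complex of subsets of a cycle with no long run, which occurs in the study of path ideals [AF].

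*Proof of Proposition 10.* Suppose $\dim X\le2g-3$. Since $G$ is not elliptic, Lemma 8 shows that $M_{2g-2}$ is not elliptic. The groups $M_0$ and $M_1$ are generated by commuting nonseparating twists, so they are elliptic. Let $m$ be least such that $M_m$ is not elliptic. Then $2\le m\le2g-2$.

The group $P_m$ is not elliptic. For even $m$ this is Lemma 11. For odd $m$ it follows from (1) and Lemma 2(a), since $Y_m\cong Z_{m-1}$. Consequently $P_j$ is not elliptic for $m\le j\le2g-2$.

Put $k=\lceil m/2\rceil$. We show by induction that $Z_{2h}$ carries $2h$ dimensions for all $h$ with $k\le h\le g-1$.

- If $h<m$, then $M_h$ is elliptic and $P_{2h}$ is not. Apply Lemma 13.
- If $h=m$ is odd, then $Z_{2h}=\Sigma_{m,2}$ is the union of two copies of $Z_m=\Sigma_{(m-1)/2,3}$, glued along two boundary circles. Both copies are standard. Apply Lemma 12 and additivity.
- In all other cases $h\ge2k$. Then $Z_{2h}$ is the union of standard copies of $Z_{2k}$ and $Z_{2(h-k)}$, glued along one circle. Apply the inductive hypothesis and additivity.

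Taking $h=g-1$ gives $\dim X\ge2g-2$, a contradiction. ∎

## 6. Proof of the Theorem

### One boundary component

We argue by induction on $g\ge2$. Suppose that $G=\mathrm{Mod}(\Sigma_{g,1})$ acts without a fixed point on a space $X$ with $\dim X\le2g-3$. By Lemma 4 we may assume that the action is reduced. The nonseparating twists are all conjugate, and by Proposition 10 they are not elliptic.

If $g=2$, then $X$ is an $\mathbb R$-tree, so these twists are hyperbolic. Commuting hyperbolic isometries of an $\mathbb R$-tree have the same axis. The disjointness graph of the five Lickorish curves is connected, so their twists all translate along one line. This gives a nonzero homomorphism $G\to\mathbb R$, which is impossible.

Now let $g\ge3$, and put
$$H=\mathrm{Mod}(F_{g-1}),\qquad M=\mathrm{Mod}(F_{g-1}^+)=M_{2g-2}.$$
Both groups have finite abelianisation. The twist $T_{\alpha_g}$ is central in $M$, so by Lemma 5 the nonseparating twists are neutral parabolics. For a nonseparating curve $c$, let $\xi_c$ be the point that Lemma 6 assigns to $T_c$.

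*The group $H$ is almost elliptic.* Suppose that $\xi_{\alpha_g}=\xi_{\beta_g}$. By equivariance and change of coordinates, $\xi_c=\xi_{c'}$ whenever $c$ and $c'$ meet once. All the Lickorish curves then give the same point of $\partial X$, and $G$ fixes it. The displacement function of $G$ is bounded on a ray to that point, which is impossible for a reduced action.

So $\xi_{\alpha_g}\ne\xi_{\beta_g}$. The group $H$ commutes with $T_{\alpha_g}$ and $T_{\beta_g}$. By induction, every action of $H$ in dimension at most $2g-5$ has a fixed point. Proposition 7, with $D=2g-3$, shows that $H$ is almost elliptic on $X$.

*The group $M$ is almost elliptic.* It fixes $\xi_{\alpha_g}$. By Lemma 3(b), it acts on a space $X_1$ of dimension at most $2g-4$ with the same almost elliptic subgroups as on $X$. It is generated by the twists about $\alpha_2$ and the chain
$$\alpha_1,\beta_1,\gamma_1,\beta_2,\dots,\beta_{g-1},\gamma_{g-1}.$$
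By Lemma 2(c), applied on $X_1$, it suffices to show that any set of at most $2g-3$ of these twists generates an almost elliptic group. By Lemma 2(b), we may assume that the union of the corresponding curves is connected.

If the set omits $\gamma_{g-1}$, its twists lie in $H$. Suppose it includes $\gamma_{g-1}$. The chain $\beta_2,\gamma_2,\dots,\beta_{g-1},\gamma_{g-1}$ already has $2g-4$ members. So the set is contained in a chain
$$c,\beta_2,\gamma_2,\dots,\beta_{g-1},\gamma_{g-1},\beta_g,\qquad c\in\{\gamma_1,\alpha_2\}.$$
This chain has $2g-2$ members, so its regular neighbourhood is a standard copy of $\Sigma_{g-1,1}$. The twists therefore lie in a $G$-conjugate of $H$.

In both cases the twists generate a group that is almost elliptic on $X$, and hence on $X_1$. Thus $M$ is almost elliptic on $X_1$, and hence on $X$.

By Lemma 8, $G$ is almost elliptic on $X$. This contradicts the assumption that the action is reduced, and proves the Theorem for $\Sigma_{g,1}$.

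### More boundary components

We argue by induction on $b$. Let $b\ge2$, and let $\mathrm{Mod}(\Sigma_{g,b})$ act on a space of dimension at most $2g-3$. It is generated by the cyclic groups of the Humphries twists and the abelian group $\Lambda=\langle T_{\lambda_1},\dots,T_{\lambda_{b-1}}\rangle$. Regard these groups as the vertices of a tree, with edges recording intersections of curves.

By Lemma 2, it suffices to show that each connected set of at most $2g-2$ vertices generates an elliptic group. If the set omits $\Lambda$, the group is supported in $\Sigma_{g,1}$, so it is elliptic.

If the set contains $\Lambda$, then it omits $\alpha_1$ and $\alpha_2$, because the path from $\Lambda$ to $\beta_2$ already has $2g-2$ vertices. The group is then supported in a regular neighbourhood of
$$\beta_1\cup\gamma_1\cup\beta_2\cup\dots\cup\gamma_{g-1}\cup\beta_g\cup\lambda_1\cup\dots\cup\lambda_{b-1}.$$
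This neighbourhood contains a chain of $2g$ curves, so it has genus $g$. Its Euler characteristic is $3-2g-b$, so it is a copy of $\Sigma_{g,b-1}$. The group is elliptic by induction.

### Closed and punctured surfaces

The pure mapping class group of any surface in the Theorem is a quotient of $\mathrm{Mod}(\Sigma_{g,b})$ for some $b\ge1$, so it fixes a point. It has finite index in the full mapping class group. The full group therefore has a finite orbit, and hence a fixed point. ∎
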